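# A short proof of the tilting theorem for the six-vertex model on a strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang proved that the stationary measure of the stochastic six-vertex model on a strip is an exponential tilt of the stationary measure of open ASEP. We give a short, self-contained proof. A dimension count replaces the Askey–Wilson matrices and the separate nonvanishing theorem on which the original proof rests, and no parameter values have to be excluded as singular. We also give an elementary proof of Yang's second theorem, on the limiting density, without its technical hypothesis.

## 1. Statements and previous work

### The two chains

Fix $N\ge1$. A configuration is a word $\tau\in\{0,1\}^N$, and $|\tau|=\sum_i\tau_i$. The letters $u,v$ denote binary words, possibly empty. There are $N+1$ *bonds*, with the following moves.

| bond | forward move | ASEP rates (forward, backward) | six-vertex probabilities (forward, backward) |
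|---|---|---|---|
| $0$ | $0v\to1v$ | $\alpha,\ \gamma$ | $a,\ c$ |
| $1\le i<N$ | $u10v\to u01v$, with $u$ of length $i-1$ | $1,\ q$ | $\theta_2,\ \theta_1$ |
| $N$ | $u1\to u0$ | $\beta,\ \delta$ | $b,\ d$ |

*Open ASEP* makes these moves and their reverses in continuous time, at the listed rates. One step of the *six-vertex chain* updates the bonds $0,1,\dots,N$ in this order. An update makes the move available at that bond, if there is one, with the listed probability.

The second chain is the model of [Y] observed on horizontal paths. Indeed, a row of the strip is sampled from left to right. The left boundary vertex acts on letter $1$, and the right boundary vertex on letter $N$. The $i$th bulk vertex replaces its (left, bottom) occupations, in positions $(i,i+1)$, by its (top, right) occupations. So a lone horizontal arrow going straight is the move $10\to01$, and a lone vertical arrow going straight is the reverse move.

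All rates will be positive, and all listed probabilities will lie in $(0,1)$. Both chains are then irreducible, since the moves connect all words and a six-vertex step can make any one move and nothing else. Let $\pi_N$ be the stationary law of ASEP and $\mu_N$ that of the six-vertex chain.

**Theorem 1 (tilting).** *Let $a,b,c,d,\theta_1,\theta_2\in(0,1)$ and $b+d<1$. Put $r=(1-\theta_2)/(1-\theta_1)$ and*
$$
(q,\alpha,\beta,\gamma,\delta)=\left(\frac{\theta_1}{\theta_2},\ \frac{(1-\theta_1)a}{\theta_2},\ \frac{(1-\theta_2)b}{\theta_2(1-b-d)},\ \frac{(1-\theta_2)c}{\theta_2},\ \frac{(1-\theta_1)d}{\theta_2(1-b-d)}\right).
$$
*Then $\mu_N(\tau)=r^{|\tau|}\pi_N(\tau)/Z$, where $Z$ is a normalizing constant.*

When $q<1$, there are unique $A,C>0$ and $B,D\in(-1,0)$ such that
$$
AB=-\frac\delta\beta,\quad (1+A)(1+B)=\frac{1-q}{\beta},\qquad
CD=-\frac\gamma\alpha,\quad (1+C)(1+D)=\frac{1-q}{\alpha}.
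$$
These are the parameters used in [Y]. Conversely, every such quadruple determines positive rates.

**Theorem 2 (density).** *Assume also that $\theta_1<\theta_2$ and $AC<1$. Then*
$$
\lim_{N\to\infty}\mathbb E_{\mu_N}\frac{|\tau|}{N}=
\begin{cases}
\sqrt r/(1+\sqrt r),& A\le1/\sqrt r\text{ and }C\le\sqrt r,\\
Ar/(1+Ar),& A>1/\sqrt r,\\
r/(r+C),& C>\sqrt r.
\end{cases}
$$

### What was known

Theorem 1 is the main theorem of Yang [Y, Theorem 1.1], stated there with the extra assumptions $\theta_1<\theta_2$ and $ab/(cd)\notin\{1,q,q^2,\dots\}$. The proof sets up a matrix ansatz on all down-right paths and reduces its eight relations to the algebra of Derrida, Evans, Hakim and Pasquier [DEHP]. It then imports three results:

- the DEHP theorem for ASEP;
- the Askey–Wilson representation of that algebra, due to Uchiyama, Sasamoto and Wadati [USW];
- the nonvanishing of the normalization, due to Mallick and Sandow [MS].

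The method is extended to higher spin in [Y2].

The hard input is that the DEHP relations have a nonzero solution. Other constructions for general rates use staircase tableaux [CW], infinite series that converge on part of the parameter range [ED], or a recursive construction of functionals on a noncommutative algebra, with a second functional for the singular parameters [BS].

Theorem 2 is [Y, Theorem 1.2]. There it is assumed either that $a+c<1$, or that none of $|A|\sqrt r$, $|B|\sqrt r$, $|C|/\sqrt r$, $|D|/\sqrt r$ lies in $\{1,q^{-1},q^{-2},\dots\}$. The proof uses Askey–Wilson processes, differentiates their densities and atoms, computes asymptotics phase by phase, and ends with a two-species coupling.

### What is new

The main new ingredient is the proof of Lemma 3. It gives existence and nonvanishing together, for all parameters, from the fact that a linear map from dimension $N$ to dimension $N+1$ is not onto.

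The rest of the proof of Theorem 1 is one cancellation, used for both chains. For ASEP this cancellation is due to [DEHP]. Its discrete-time form goes back to [H, RSS] and corresponds to Yang's substitution $D^\to=D^\uparrow+I$, $E^\to=E^\uparrow-I$. Writing it in terms of flows leaves three scalar identities to check. The argument is linear algebra; it is not a coupling of the two chains.

For Theorem 2, a short identity reduces general boundary rates to a case with positive path weights. One random walk estimate and convexity then cover all phases and their boundaries. Section 3 is not needed for Theorem 1.

We use no result from the papers above without proof. The only outside facts are these:

- The invariant signed measures of a finite irreducible chain are the multiples of its stationary law.
- Kolmogorov's maximal inequality (Section 3 only).
- If differentiable convex functions converge pointwise on $\mathbb R$ to a differentiable function, their derivatives converge to its derivative (Section 3 only).

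## 2. Proof of Theorem 1

**Lemma 3.** *There is a real function $F$ on words of length at most $N$, not identically zero on words of length $N$, such that*
$$
\begin{aligned}
\alpha F(0v)-\gamma F(1v)&=F(v),\\
F(u10v)-qF(u01v)&=F(u0v)+F(u1v),\\
\beta F(u1)-\delta F(u0)&=F(u)
\end{aligned}\tag{1}
$$
*whenever all the words involved have length at most $N$.*

*Proof.* On $\mathbb R[z]$, let $M_0$ be multiplication by $z$, and define the linear map $M_1$ by
$$
M_1(1)=\frac{1+\delta z}{\beta},\qquad M_1(z^{n+1})=(1+qz)\,M_1(z^n)+z^{n+1}.
$$
This definition says exactly that
$$
(\beta M_1-\delta M_0)(1)=1,\qquad M_1M_0-qM_0M_1=M_0+M_1.\tag{2}
$$
Both maps raise degree by at most one. So $\alpha M_0-\gamma M_1-I$ maps the polynomials of degree $\le N-1$ into the larger space of polynomials of degree $\le N$. Choose a nonzero linear functional $\ell$ on the larger space that vanishes on the image, and set
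$$
F(\tau_1\cdots\tau_n)=\ell\big(M_{\tau_1}\cdots M_{\tau_n}(1)\big).
$$
The first line of (1) holds by the choice of $\ell$, and the other two hold by (2).

If $F$ vanished on all words of length $N$, the last line of (1) would make it vanish on all shorter words. But $F(0^n)=\ell(z^n)$ for $0\le n\le N$, and $\ell\ne0$. ∎

**The cancellation.** Given a function $h$ on words of length $N-1$, define signed measures $h_0,\dots,h_{N+1}$ on $\{0,1\}^N$ by $h_0=h_{N+1}=0$ and
$$
h_i(\tau)=(2\tau_i-1)\,h(\tau\text{ with its $i$th letter deleted}),\qquad1\le i\le N.
$$
Fix a bond $i$. Along each of its forward moves, transfer the signed mass
$$
\begin{cases}
h(v)&\text{along }0v\to1v,\\
h(u0v)+h(u1v)&\text{along }u10v\to u01v,\\
h(u)&\text{along }u1\to u0.
\end{cases}\tag{3}
$$
*The resulting change of mass is $h_{i+1}-h_i$.* For $i=0$ and $i=N$ this is the definition. For $1\le i<N$, the measures $h_i$ and $h_{i+1}$ agree on words with $\tau_i=\tau_{i+1}$. On the pair $(u10v,u01v)$, their values are respectively
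$$
\big(h(u0v),\,-h(u1v)\big)\qquad\text{and}\qquad\big(-h(u1v),\,h(u0v)\big),
$$
which proves the claim.

**ASEP.** Let $F$ solve (1), and regard its restriction to $\{0,1\}^N$ as a signed measure. The left sides of (1) are its net ASEP flows along the forward moves. The right sides are (3) with $h=F$. So the rate of change of $F$ is $\sum_{i=0}^N(F_{i+1}-F_i)=0$. By irreducibility,
$$
\text{every solution of (1) is a multiple of $\pi_N$ on }\{0,1\}^N.\tag{4}
$$
By Lemma 3 we may choose a solution that equals $\pi_N$ there.

**The six-vertex chain.** Put $s_0=(1-\theta_1)/\theta_2$ and $s_1=(1-\theta_2)/\theta_2$, and let
$$
f(\tau_1\cdots\tau_n)=s_{\tau_1}\cdots s_{\tau_n}F(\tau_1\cdots\tau_n).
$$
With the parameters of Theorem 1, the relations (1) become
$$
\begin{aligned}
af(0v)-cf(1v)&=f(v),\\
\theta_2f(u10v)-\theta_1f(u01v)&=(1-\theta_2)f(u0v)+(1-\theta_1)f(u1v),\\
bf(u1)-df(u0)&=(1-b-d)f(u).
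\end{aligned}
$$
Update bond $i$, starting from the signed measure $f+f_i$ on $\{0,1\}^N$. For $i=0$, for $1\le i<N$ and for $i=N$, the net mass transferred along a forward move is respectively
$$
\begin{aligned}
af(0v)-cf(1v)&=f(v),\\
\theta_2\big[f(u10v)+f(u0v)\big]-\theta_1\big[f(u01v)-f(u1v)\big]&=f(u0v)+f(u1v),\\
b\big[f(u1)+f(u)\big]-d\big[f(u0)-f(u)\big]&=f(u).
\end{aligned}
$$
This is (3) with $h=f$, so the update turns $f+f_i$ into $f+f_{i+1}$. A full step of the chain therefore acts as
$$
f\longmapsto f+f_1\longmapsto\cdots\longmapsto f+f_N\longmapsto f.
$$
Hence $f(\tau)=s_0^N\,r^{|\tau|}\pi_N(\tau)$ is invariant, and so it is proportional to $\mu_N$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

For $t,x>0$ put
$$
\lambda_t(x)=(1+tx)(1+1/x),\qquad \Lambda(t)=\min_{A\le x\le1/C}\lambda_t(x).
$$

**Proposition 4.** *Let $0<q<1$, $A,C>0$, $B,D\in(-1,0)$ and $AC<1$. For every $t>0$,*
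$$
\big(\mathbb E_{\pi_N}t^{|\tau|}\big)^{1/N}\longrightarrow\Lambda(t)/\Lambda(1).
$$

This limit is known from the large deviation theory of open ASEP [BW, HY]. We prove it directly below, after deducing the theorem.

*Proof of Theorem 2.* The functions $\varphi_N(s)=N^{-1}\log\mathbb E_{\pi_N}e^{s|\tau|}$ are convex. By Theorem 1,
$$
\varphi_N'(\log r)=\mathbb E_{\mu_N}|\tau|/N.
$$
By Proposition 4, $\varphi_N(s)\to\log\Lambda(e^s)-\log\Lambda(1)$.

The minimum defining $\Lambda(t)$ is attained at the point $x_t$ of $[A,1/C]$ nearest to $t^{-1/2}$. In each of the three cases $x_t=t^{-1/2}$, $x_t=A$ and $x_t=1/C$, differentiation gives
$$
\frac{t\Lambda'(t)}{\Lambda(t)}=\frac{tx_t}{1+tx_t}.
$$
The right side is continuous, so $\Lambda$ is also differentiable where the cases meet. Therefore $\varphi_N'(\log r)\to rx_r/(1+rx_r)$, which is the stated formula. ∎

*Proof of Proposition 4.* Put $G(u)=(1-q)^nF(u)$ for words of length $n$. Then (1) is equivalent to
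$$
\begin{aligned}
G(0v)+CD\,G(1v)&=(1+C)(1+D)\,G(v),\\
G(u10v)-qG(u01v)&=(1-q)\big[G(u0v)+G(u1v)\big],\\
G(u1)+AB\,G(u0)&=(1+A)(1+B)\,G(u).
\end{aligned}\tag{5}
$$

**Step 1: we may assume $A+B>0$ and $C+D>0$.** By Lemma 3 and (4), there is a solution $G$ of (5) on words of length at most $N+1$ that equals $\pi_{N+1}$ on words of length $N+1$. Set
$$
G'(u)=G(u1)-B\,G(u0).
$$
The first two lines of (5) pass to $G'$. For the third, take the relations
$$
\begin{aligned}
G(u11)+AB\,G(u10)&=(1+A)(1+B)\,G(u1),\\
G(u01)+AB\,G(u00)&=(1+A)(1+B)\,G(u0),\\
G(u10)-qG(u01)&=(1-q)\big[G(u0)+G(u1)\big],
\end{aligned}
$$
and add them with coefficients $1$, $-qB$ and $-B(1+A)$. The result is
$$
G'(u1)+qAB\,G'(u0)=(1+A)(1+qB)\,G'(u).
$$
So $G'$ solves (5) with $B$ replaced by $qB$. By (4), the stationary law for the new parameters satisfies
$$
\pi_N'(u)\ \propto\ \pi_{N+1}(u1)+|B|\,\pi_{N+1}(u0).
$$
It follows that $\mathbb E_{\pi'_N}t^{|\tau|}/\mathbb E_{\pi_{N+1}}t^{|\tau|}$ is bounded away from $0$ and $\infty$, uniformly in $N$. Since $\Lambda$ does not involve $B$, we may replace $B$ by $qB$.

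Reversing words and exchanging $0$ with $1$ exchanges $(A,B)$ with $(C,D)$ in (5). So the same argument lets us replace $D$ by $qD$. After finitely many replacements, $A+B>0$ and $C+D>0$.

**Step 2: a positive solution.** This step is a form of the Enaud–Derrida representation [ED]. On sequences indexed by $n\ge0$, define
$$
(T_1h)_n=h_n+h_{n+1},\qquad (T_0h)_n=h_n+(1-q^n)h_{n-1},
$$
where the last term is $0$ for $n=0$. Expanding gives
$$
T_1T_0-qT_0T_1=(1-q)(T_0+T_1).
$$
Write $(q;q)_n=\prod_{j=1}^n(1-q^j)$, which decreases to $(q;q)_\infty>0$. A shift of index shows that $T_0$ and $T_1$ are adjoint for the pairing
$$
\langle g,h\rangle=\sum_{n\ge0}\frac{g_nh_n}{(q;q)_n},
$$
whenever the sums involved converge absolutely.

Define a sequence $V$ by $V_0=1$ and
$$
V_{n+1}=(A+B)V_n-AB(1-q^n)V_{n-1}.
$$
This says that $(T_1+AB\,T_0)V=(1+A)(1+B)V$. Define $W$ in the same way from $C,D$. We claim that
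$$
0<V_n\le A^n,\quad V_n^{1/n}\to A,\qquad 0<W_n\le C^n,\quad W_n^{1/n}\to C.\tag{6}
$$
The bounds on $V_n$ follow by induction, because $A+B>0$ and $-AB>0$. If $0<y<A$, then $(y-A)(y-B)<0$, so $y^2\le(A+B)y-AB(1-q^n)$ for all large $n$. Induction then gives $V_n\ge\varepsilon y^n$ for some $\varepsilon>0$. This proves (6) for $V$, and the proof for $W$ is identical.

Now put $G(\tau_1\cdots\tau_k)=\langle W,T_{\tau_1}\cdots T_{\tau_k}V\rangle$. By (6) and $AC<1$, these sums converge and are positive. The identities above show that $G$ solves (5). Hence, by (4),
$$
\mathbb E_{\pi_N}t^{|\tau|}=\frac{Z_N(t)}{Z_N(1)},\qquad Z_N(t)=\langle W,(T_0+tT_1)^NV\rangle.
$$

**Step 3: $Z_N(t)^{1/N}\to\Lambda(t)$.** Fix $x>0$ and write $\lambda=\lambda_t(x)$. Let $(X_k)$ be the random walk with steps $+1,0,-1$, taken with probabilities $tx/\lambda$, $(1+t)/\lambda$ and $1/(x\lambda)$. Expanding $(T_0+tT_1)^N$ as a sum over paths gives
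$$
\frac{Z_N(t)}{\lambda^N}=\sum_{n\ge0}\frac{W_nx^n}{(q;q)_n}\,
\mathbb E\big[V_{X_N}x^{-X_N}R_N\mid X_0=n\big].\tag{7}
$$
Here $R_N$ has one factor $1-q^j$ for each step $j\to j-1$, and paths that go below $0$ contribute zero.

For $A\le x<1/C$, (6) bounds the right side of (7) by $\sum_n(Cx)^n/(q;q)_\infty<\infty$. Taking the infimum over these $x$ gives $\limsup Z_N(t)^{1/N}\le\Lambda(t)$.

For the lower bound, let $x$ minimize $\lambda_t$ on $[A,1/C]$. The drift of the walk is $m=(tx-1/x)/\lambda$, which has the sign of $\lambda_t'(x)$. So $m>0$ forces $x=A$, and $m<0$ forces $x=1/C$. With $m^\pm=\max(\pm m,0)$, this gives
$$
(A/x)^{m^+}=(Cx)^{m^-}=1.\tag{8}
$$
Keep only the term $n=\lceil Nm^-+2N^{2/3}\rceil$ in (7). By Kolmogorov's inequality, with probability at least $1-N^{-1/3}$,
$$
|X_k-n-km|\le N^{2/3}\quad\text{for all }k\le N.
$$
On this event the walk stays at or above $N^{2/3}$, so $R_N\ge(1-q^{N^{2/3}})^N\to1$. Also $X_N=Nm^++O(N^{2/3})$. By (6) and (8), both $W_nx^n$ and $V_{X_N}x^{-X_N}$ are $e^{o(N)}$, uniformly on the event. Thus $Z_N(t)\ge\Lambda(t)^Ne^{-o(N)}$, which completes the proof. ∎

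## References

[BS] W. Bryc and M. Świeca, *On matrix product ansatz for asymmetric simple exclusion process with open boundary in the singular case*, arXiv:1904.09536.

[BW] W. Bryc and J. Wesołowski, *Asymmetric simple exclusion process with open boundaries and quadratic harnesses*, J. Stat. Phys. 167 (2017).

[CW] S. Corteel and L. Williams, *Tableaux combinatorics for the asymmetric exclusion process and Askey–Wilson polynomials*, arXiv:0910.1858.

[DEHP] B. Derrida, M. R. Evans, V. Hakim and V. Pasquier, *Exact solution of a 1D asymmetric exclusion model using a matrix formulation*, J. Phys. A 26 (1993).

[ED] C. Enaud and B. Derrida, *Large deviation functional of the weakly asymmetric exclusion process*, J. Stat. Phys. 114 (2004).

[H] H. Hinrichsen, *Matrix product ground states for asymmetric exclusion processes with parallel dynamics*, arXiv:cond-mat/9512172.

[HY] M. Hegde and Z. Yang, *Large deviation principle for the stationary measures of open asymmetric simple exclusion processes*, arXiv:2412.12026.

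[MS] K. Mallick and S. Sandow, *Finite-dimensional representations of the quadratic algebra: applications to the exclusion process*, J. Phys. A 30 (1997).

[RSS] N. Rajewsky, A. Schadschneider and M. Schreckenberg, *The asymmetric exclusion model with sequential update*, arXiv:cond-mat/9603172.

[USW] M. Uchiyama, T. Sasamoto and M. Wadati, *Asymmetric simple exclusion process with open boundaries and Askey–Wilson polynomials*, J. Phys. A 37 (2004).

[Y] Z. Yang, *Stationary measure for six-vertex model on a strip*, arXiv:2212.09111.

[Y2] Z. Yang, *Stationary measures for higher spin vertex models on a strip*, arXiv:2309.04897.
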